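\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Err}{\mathcal E}

\begin{document}

\title[Suppression of collapse by buoyancy in three dimensions]{Suppression of chemotactic collapse by buoyancy in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three dimensions, the Keller-Segel equation can drive a population of any size to collapse into a point. A prescribed fluid flow can prevent this, but only if it is chosen after the initial data. In two dimensions no such choice is needed: the Darcy flow generated by the weight of the cells keeps every solution regular, however weak gravity is. We ask what this mechanism achieves in three dimensions.

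We consider the parabolic-elliptic Keller-Segel equation coupled to Darcy's law in a three-dimensional layer, and continue solutions past a possible blow up by a vanishing saturation limit. For every mass and every nonzero gravity, the limit has no concentrated mass inside the layer at almost every time. If the walls are absorbing, then, again for every mass and every nonzero gravity, it is a smooth solution outside a compact set of times of dimension less than one. If the walls are reflecting and the mass is at most a constant multiple of the gravity, it keeps all its mass and is smooth outside a closed set of times of dimension at most $1/2$. We do not prove that these exceptional sets are empty.

Our estimates depend on the initial data only through the mass, which is impossible for any smooth passive flow. The proof combines weighted potential energies, concave functionals of the density, and a cubic bound for the pressure.
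\end{abstract}

\maketitle

\section{Introduction}

Many microorganisms move up the gradient of a chemical that they release themselves. The standard description of the resulting aggregation goes back to Patlak \cite{P} and to Keller and Segel \cite{KS}. In its parabolic-elliptic form it reads
\[
\partial_t\rho-\Delta\rho+\nabla\cdot(\rho\nabla c)=0,\qquad -\Delta c=\rho .
\]
Solutions can blow up already in two dimensions \cite{JL}, and in three dimensions no mass is too small for this. The most severe singular behavior is \emph{collapse}, in which positive mass gathers in a set of zero volume. Collapse can occur at the blow up time \cite{HMV,CGMN} or after it. For a class of radial data, Fl\"uchter \cite{F} has shown that the solution continued past blow up develops a Dirac mass, which goes on to absorb the whole population.

Kiselev and Xu \cite{KX} discovered that an ambient incompressible flow can prevent all of this. Given initial data on $\T^2$ or $\T^3$, a sufficiently strong relaxation enhancing flow \cite{CKRZ} keeps the solution regular. Shear, hyperbolic and cellular flows were treated in \cite{BH,HT,IXZ}. In these results the flow or its amplitude depends on the data. The dependence cannot be removed: for every fixed smooth flow on $\T^2$, some data blow up \cite[Section 8]{KX}.

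An active flow, driven by the cells, might adjust itself to the data. Hu, Kiselev and Yao \cite{HKY} proved that this happens in a two-dimensional periodic channel when the fluid obeys Darcy's law with buoyancy: all solutions are globally regular for every nonzero gravity. Kiselev and Sarsam \cite{KSa} extended the theorem to a large class of planar domains. The three-dimensional results known to us are of a different kind. They require a coupling that is large in terms of the initial data \cite{HK} (see also \cite{H} in two dimensions), or a strong background flow \cite{CWWW}. For the Navier-Stokes equations with fixed buoyancy, Li and Zhou \cite{LZ} have constructed solutions that blow up.

In this paper we study the Darcy model in three dimensions, for arbitrarily concentrated data and arbitrarily weak gravity. Let $\T=\mathbb R/\mathbb Z$ and $\Omega=\T^2\times(0,1)$. We write $x=(x_h,z)$ and $\sigma(z)=z(1-z)$. The system is
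\begin{equation}\label{sys}
\begin{gathered}
\partial_t\rho+u\cdot\nabla\rho-\Delta\rho+\nabla\cdot(\rho\nabla c)=0,\qquad \rho(\cdot,0)=\rho_0,\\
u+\nabla\mathsf p=-g\rho e_3,\qquad \nabla\cdot u=0,\qquad u_3|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
The walls are either absorbing, as in \cite{HK}, or reflecting, as in \cite{HKY}:
\begin{align}
-\Delta c&=\rho, & \rho=c&=0\ \text{ on }\partial\Omega, \tag{A}\\
-\Delta c&=\rho-\textstyle\int_\Omega\rho,\quad \int_\Omega c=0, & \partial_z\rho=\partial_zc&=0\ \text{ on }\partial\Omega. \tag{R}
\end{align}
Initial data are always smooth and nonnegative, and vanish on $\partial\Omega$ in case (A).

To ask whether collapse occurs after a blow up, one needs a way to continue the solution. As in the two-dimensional theory \cite{V,DS,LSV}, we weaken chemotaxis at very high density and then remove the modification. Let $S_\eps$ be any smooth bounded function with
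\[
0\le S_\eps(s)\le s\quad\text{for }s\ge0,\qquad S_\eps(s)=s\quad\text{for }0\le s\le1/\eps .
\]
The \emph{saturated system} is obtained by replacing $\rho$ with $S_\eps(\rho)$ in the flux $\rho\nabla c$ and in the equation for $c$. It has a global classical solution $\rho_\eps$, which solves \eqref{sys} whenever $\rho_\eps\le1/\eps$. Our first result says that mass does not accumulate inside the layer.

\begin{thm}\label{interior}
Let $g\ne0$ and $M>0$, and let the walls be of either type. For all initial data of mass at most $M$, all $\eps>0$ and all $t_0\ge0$,
\begin{equation}\label{intest}
\int_{t_0}^{t_0+1}\!\!\int_\Omega\sigma^6\rho_\eps^{3/2}\,dx\,dt\le C(M,g).
\end{equation}
In particular, every weak limit of the measures $\rho_\eps\,dx\,dt$ is absolutely continuous in $\Omega\times(0,\infty)$.
\end{thm}

The main theorem reaches up to the walls. It gives for \eqref{sys} an analog of Leray's structure theorem for the Navier-Stokes equations \cite{L}.

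\begin{thm}\label{main}
There is a universal $\eta_0\in(0,1/2)$ with the following property. Let $g\neq0$, and let $\rho_0$ have mass at most $M$. In case {\rm(A)}, let $M$ be arbitrary and set $a=\eta_0\min(1,|g|/M)$. In case {\rm(R)}, assume $M\le\eta_0|g|$ and set $a=1/2$.

{\rm(i)} For all $0<\kappa<a$, $\eps>0$ and $t_0\ge0$,
\begin{equation}\label{mainest}
\int_{t_0}^{t_0+1}\Big(\int_\Omega\rho_\eps^{1+a}\,dx+\|\rho_\eps\|_{L^\infty}^{\kappa}\Big)dt\le C(M,g,\kappa).
\end{equation}

{\rm(ii)} Every sequence $\eps\to0$ has a subsequence along which $\rho_\eps$ converges in $L^1(\Omega\times(0,T))$, for all $T$, to a function $\rho$. There is a closed set $\Sigma\subset(0,\infty)$, whose bounded parts have upper box dimension at most $1-a$, such that on $\overline\Omega\times((0,\infty)\setminus\Sigma)$ the convergence is locally smooth and $\rho$ is a classical solution of \eqref{sys}. The function $\rho$ extends the maximal classical solution with data $\rho_0$. In case {\rm(R)}, $\int\rho(\cdot,t)=\int\rho_0$ for all $t\notin\Sigma$.

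{\rm(iii)} In case {\rm(A)}, $\Sigma\subset(0,T_*]$ for some $T_*=T_*(M,g)$, and $\|\rho(\cdot,t)\|_{L^2}$ decays exponentially for $t>T_*$. In case {\rm(R)}, for every $\tau>0$ there is $g_0(M,\tau)$ such that $\Sigma\subset(0,\tau]$ if $|g|\ge g_0$.
\end{thm}

\begin{remark}
1. The theorem stops short of global regularity. We do not prove that $\Sigma$ is empty or that the limit is unique. Across $\Sigma$ we obtain the family of inequalities \eqref{super}, rather than the equation in the sense of distributions.\\
2. No smooth passive flow has the property \eqref{intest}, whatever its amplitude and however small $M$ is. We prove this in Appendix I.\\
3. Under the natural scaling of \eqref{sys}, both $M$ and $g$ scale as lengths. The hypothesis in case (R) is therefore scale invariant, like the critical mass condition in two dimensions. It places no restriction on the critical norm $\|\rho_0\|_{L^{3/2}}$.
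\end{remark}

We take from \cite{HKY} the idea that the potential energy $\int z\rho$ pays for the kinetic energy $\int|u|^2$; it was used earlier for the porous media equation in \cite{KY}. The difficulty is that diffusion and chemotaxis can lift mass near the walls, and so restore potential energy. In two dimensions these terms are of lower order. In three dimensions they have exactly the size of the kinetic term. We control them through the pressure, whose cube is bounded on each horizontal plane by the mass times the kinetic energy. This suffices when $M/|g|$ is small. For absorbing walls we use the weight $\sigma^{1-2a}$ together with the concave functional $\int(1+\rho)^a$, and Hardy's inequality gains a factor $a$. The condition becomes smallness of $aM/|g|$, which can be met for every mass.

The paper is organized as follows. Section 2 collects estimates valid for any incompressible flow. In Section 3 we show that high $L^p$ norms of the density decay unless the kinetic energy is large. Section 4 introduces the potential energies and proves Theorem \ref{interior}. Section 5 treats the limit $\eps\to0$. Sections 6 and 7 prove Theorem \ref{main} for the two types of walls, and Section 8 discusses what remains open. The appendices contain the result on passive flows and some inequalities.

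The reflection $z\mapsto1-z$ changes the sign of $g$, so we assume $g>0$. Constants $C$ may change from line to line and never depend on $\eps$ or $t_0$. Integrals without a domain are over $\Omega$. We write $\av{X}=\int_IX\,dt$, where $I=[t_0,t_0+1]$. It is enough to consider $t_0>0$, and then all such integrals below are finite.

\section{Regularity: the $L^p$ criterion}

Except in Section 5, $\rho=\rho_\eps$ denotes the solution of the saturated system, and $S=S_\eps(\rho)$. The local theory is standard; see \cite[Section 3]{HKY} for the fixed point argument, which applies without essential change. There is a unique nonnegative solution, continuous up to $t=0$ and smooth on $\overline\Omega$ for $t>0$, and it persists while it is bounded. If it is bounded on a time interval, then $u$ and $\nabla c$ are bounded in every $L^r$ with $r<\infty$. Hence $\rho$ is H\"older continuous, and Schauder estimates bound all its derivatives on smaller intervals.

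The mass is conserved in case (R) and nonincreasing in case (A). In both cases $-\Delta c\le S\le\rho$, so that
\begin{equation}\label{maxp}
\partial_t\rho+(u+S_\eps'(\rho)\nabla c)\cdot\nabla\rho-\Delta\rho=-S\Delta c\le S^2\le\rho^2 .
\end{equation}
Since $S_\eps$ is bounded, the maximum principle shows that the solution is global.

For a smooth function $f$, put $H(s)=\int_0^sf''S_\eps$. Multiplication of the equation by $f'(\rho)$ gives
\begin{equation}\label{renorm}
\partial_tf(\rho)+u\cdot\nabla f(\rho)-\Delta f(\rho)+\nabla\cdot\big((f'(\rho)S-H(\rho))\nabla c\big)=-f''(\rho)|\nabla\rho|^2-H(\rho)\Delta c .
\end{equation}
For both types of walls the last term on the left has zero integral, and $\int\Delta f(\rho)=f'(0)\frac d{dt}\int\rho$. The choice $f(s)=s^p$ with $p\ge2$ yields
\begin{equation}\label{Lp}
\frac d{dt}\int\rho^p+p(p-1)\int\rho^{p-2}|\nabla\rho|^2\le(p-1)\int\rho^{p+1}.
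\end{equation}
Suppose instead that $f$ is concave and increasing, with $f(0)=0$ and $f'(0)=1$. Then $0\le f(s)\le s$ and $0\le-H(s)\le f(s)-sf'(s)$, and therefore
\begin{equation}\label{concave}
\frac d{dt}\int(\rho-f(\rho))+\int|f''(\rho)||\nabla\rho|^2\le\int\rho f(\rho).
\end{equation}

The following criterion is a consequence of \eqref{Lp} alone. What matters for us is that $\gamma\to1$ as $p\to\infty$.

\begin{lem}\label{smooth}
Let $p\ge2$, $\gamma=\frac{2p}{2p-3}$ and $Z(t)=\|\rho(\cdot,t)\|_{L^p}$. There are $C_p$ and $\tau_p\in(0,1]$, depending only on $p$, such that
\begin{equation}\label{growth}
Z'\le C_p(1+Z^\gamma)Z .
\end{equation}
Moreover, if $\lambda\ge1$ and $Z(s)\le\lambda$, then $\|\rho(\cdot,s+\tau_p\lambda^{-\gamma})\|_{L^\infty}\le C_p\lambda^\gamma$.
\end{lem}

The proof is a Moser iteration, and we postpone it to Appendix II.

\section{A kinetic energy condition for decay in $L^p$}

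Darcy's law can be solved explicitly in the layer. For either type of walls, let $\chi\ge0$ be the Dirichlet potential of the density:
\[
-\Delta\chi=\rho,\qquad\chi|_{\partial\Omega}=0 .
\]
Set $q=\partial_z\chi$ and $v=(-\nabla_hq,\Delta_h\chi)$. The field $v$ is divergence free and tangent to the walls, and
\begin{equation}\label{darcy}
\rho=-\partial_zq-v_3,\qquad \nabla_hq=-v_h .
\end{equation}
Thus $u=gv$, and the pressure is $gq$. For $b\ge0$ define
\[
D_b=\int\sigma^b|v|^2,\qquad Q_b=\int\sigma^b|q|^3 .
\]

\begin{lem}\label{press}
For all $z\in[0,1]$ we have $\|q(\cdot,z)\|_{L^1(\T^2)}\le M$. Consequently, with a universal constant,
\begin{equation}\label{cubic}
Q_b\le C(MD_b+M^3).
\end{equation}
\end{lem}

\begin{proof}
For $|s|<1$, let $\Pi_s$ be the function on $\T^2$ with Fourier coefficients $\sinh(s|k|)/\sinh|k|$, where $k\in2\pi\mathbb Z^2$ and the value at $k=0$ is $s$. If $s>0$, then $\Pi_s*\phi$ is the value at height $s$ of the harmonic function equal to $\phi$ on the top wall and to zero on the bottom wall. So $\Pi_s\ge0$ for $s>0$, and $\|\Pi_s\|_{L^1}=|s|$ for all $s$.

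The Dirichlet Green function of $|k|^2-\partial_z^2$ is symmetric, and for $z'<z$ it equals $\sinh(|k|z')\sinh(|k|(1-z))/(|k|\sinh|k|)$. Differentiating in $z$, we find
\begin{equation}\label{qformula}
\begin{split}
q(\cdot,z)={}&-\frac12\int_0^z(\Pi_{1-z+z'}+\Pi_{z+z'-1})*\rho(\cdot,z')\,dz'\\
&+\frac12\int_z^1(\Pi_{1+z-z'}-\Pi_{z+z'-1})*\rho(\cdot,z')\,dz' .
\end{split}
\end{equation}
This proves the first claim. For the second, apply on each horizontal plane the Gagliardo-Nirenberg inequality $\|q\|_{L^3}^3\le C\|q\|_{L^1}\|\nabla_hq\|_{L^2}^2+C\|q\|_{L^1}^3$.
\end{proof}

A small region of high density must set the fluid in motion. The next lemma makes this quantitative. For the rest of the section, $0<\kappa<a\le1/2$ and $b=1-2a$.

\begin{lem}\label{sparse}
Let $L,\lambda\ge1$, and divide $\Omega$ into cubes of side $\ell=1/\lceil\sqrt{L\lambda}\,\rceil$. There is $C=C(M,a,\kappa,L)$ such that if $\lambda^\kappa\ge C(1+D_b)$, then $\{\rho>\lambda\}$ fills at most three quarters of each cube.
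\end{lem}

\begin{proof}
Suppose that it fills more than three quarters of a cube $U\times J$. Take $\psi(z)\in[0,1]$ equal to one on the middle half of $J$, supported in the middle three quarters, with $|\psi'|\le C/\ell$. On its support $\sigma\ge\ell/16$. By \eqref{darcy},
\[
\tfrac14\lambda\ell^3\le\int_{U\times J}\rho\psi=\int_{U\times J}(q\psi'-v_3\psi).
\]
The term with $v_3$ is at most $C\ell^{(3-b)/2}D_b^{1/2}=C\ell^{1+a}D_b^{1/2}$. Define $r$ by $2/r=a-\kappa$. The Sobolev inequality on $\T^2$ and Lemma \ref{press} give
\[
\int_U|q(\cdot,z)|\,dx_h\le\ell^{2-2/r}\|q(\cdot,z)\|_{L^r}\le C\ell^{2-2/r}\big(M+\|v_h(\cdot,z)\|_{L^2}\big).
\]
So the term with $q$ is at most $C\ell^{2-2/r}M+C\ell^{1+a-2/r}D_b^{1/2}$. Altogether $\lambda\ell^3\le C\ell^{1+\kappa}(1+D_b)^{1/2}$. Since $1/4\le L\lambda\ell^2\le1$, this means that $\lambda^\kappa\le C(1+D_b)$.
\end{proof}

On a set as sparse as this, diffusion beats aggregation. Sparseness of superlevel sets has been used in a similar spirit for the Navier-Stokes equations \cite{G}.

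\begin{prop}\label{decay}
Let $p\ge2$ and $Z=\|\rho\|_{L^p}$. There is $C_0=C_0(M,a,\kappa,p)$ such that
\[
Z'\le-\tfrac14Z^2\qquad\text{whenever}\qquad Z^\kappa\ge C_0(1+D_b).
\]
\end{prop}

\begin{proof}
Let $\Lambda=(C(1+D_b))^{1/\kappa}\ge1$ be the threshold in Lemma \ref{sparse}, and let $\lambda\ge\Lambda$. The function $(\min(\rho,2\lambda)-\lambda)_+$ vanishes on at least a quarter of each cube. The Poincar\'e inequality on the cubes gives
\[
\lambda^2|\{\rho\ge2\lambda\}|\le\frac C{L\lambda}\int_{\{\lambda<\rho<2\lambda\}}|\nabla\rho|^2
\]
with a universal constant. Hence, if $L$ is large in terms of $p$,
\[
\int_{\{2\lambda\le\rho<4\lambda\}}\rho^{p+1}\le\int_{\{\lambda<\rho<2\lambda\}}\rho^{p-2}|\nabla\rho|^2 .
\]
Summing over $\lambda=2^j\Lambda$, $j\ge0$, we get $\int\rho^{p+1}\le2\Lambda Z^p+\int\rho^{p-2}|\nabla\rho|^2$. Insert this in \eqref{Lp} and use $\int\rho^{p+1}\ge Z^{p+1}$:
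\[
pZ'\le-(p-1)Z\big((p-1)Z-2p\Lambda\big).
\]
If $Z\ge8\Lambda$, the right side is at most $-pZ^2/4$.
\end{proof}

For large $p$, the decay rate $Z^2$ almost matches the worst growth rate $Z^{1+\gamma}$. So the density cannot be large much more often than the kinetic energy is.

\begin{prop}\label{occup}
If $\av{D_b}\le A$, then $\av{\|\rho\|_{L^\infty}^\kappa}\le C(M,A,a,\kappa)$.
\end{prop}

\begin{proof}
Fix $\kappa'\in(\kappa,a)$, and take $p$ so large that $\beta=\kappa'-(\gamma-1)>\gamma\kappa$. We use Proposition \ref{decay} with the exponent $\kappa'$. For $\lambda\ge1$ put
\[
E=\{t\in I:\lambda<Z<2\lambda\},\qquad E'=\{t\in I:C_0(1+D_b)>\lambda^{\kappa'}\}.
\]
Then $|E'|\le C\lambda^{-\kappa'}$. Integrate the derivative of $\min(\max(Z,\lambda),2\lambda)$ over $I$, using Proposition \ref{decay} outside $E'$ and \eqref{growth} on $E'$. The result is
\[
-\lambda\le-\tfrac14\lambda^2|E\setminus E'|+C\lambda^{1+\gamma}|E'| .
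\]
Thus $|E|\le C\lambda^{-\beta}$. Summing over the levels $(3/2)^j\lambda$ gives $|\{t\in I:Z>\lambda\}|\le C\lambda^{-\beta}$. By Lemma \ref{smooth},
\[
|\{t\in I:\|\rho\|_{L^\infty}>C_p\lambda^\gamma\}|\le\tau_p\lambda^{-\gamma}+C\lambda^{-\beta}\le C\lambda^{-\beta}.
\]
Since $\beta/\gamma>\kappa$, the proposition follows.
\end{proof}

\section{The potential energy and the interior estimate}

It remains to bound the kinetic energy. Let $\omega=\sigma^b$ and $\zeta(z)=\int_0^z\omega$. The weighted potential energy $\int\zeta\rho$ lies between $0$ and $M$.

\begin{lem}\label{pot}
For $b\ge0$ and either type of walls,
\begin{equation}\label{poteq}
\frac d{dt}\int\zeta\rho+gD_b\le\frac g2\int\omega''|\nabla_h\chi|^2-\int\omega\,\partial_z\rho+\int\omega S\,\partial_zc .
\end{equation}
If $b\le1$, then $\omega''\le0$. If $b>0$, then
\begin{equation}\label{poh}
-\int\omega\,\partial_z\rho=\int\omega'\rho,\qquad-\int\omega\,\Delta c\,\partial_zc=\frac12\int\omega'\big(|\partial_zc|^2-|\nabla_hc|^2\big).
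\end{equation}
\end{lem}

\begin{proof}
Test the equation with $\zeta$. The only boundary term is $\zeta(1)\int_{\{z=1\}}\partial_z\rho$. It is zero in case (R) and nonpositive in case (A). Advection contributes $g\int\omega\rho v_3$. By \eqref{darcy},
\begin{align*}
\int\omega\rho v_3&=-\int\omega v_3^2+\int\omega\,\partial_z^2\nabla_h\chi\cdot\nabla_h\chi\\
&=-D_b-\frac12\int\omega'\partial_z|\nabla_h\chi|^2=-D_b+\frac12\int\omega''|\nabla_h\chi|^2 .
\end{align*}
No boundary terms arise here, because $\nabla_h\chi=O(\sigma)$. This proves \eqref{poteq}. For $b\le1$ the function $\sigma^b$ is concave. For $b>0$ it vanishes on the walls, and \eqref{poh} follows by integration by parts.
\end{proof}

If the weight vanishes to high order, the right side of \eqref{poteq} is of lower order than $D_b$.

\begin{proof}[Proof of Theorem \ref{interior}]
Take $b=6$, so that $|\omega'|+|\omega''|\le C\sigma^4$. In this proof constants may depend on $M$ and $g$.

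We first estimate $\nabla\chi$. Averaging $-\Delta\chi=\rho$ horizontally shows that $\|\chi(\cdot,z)\|_{L^1}\le M$. On each plane, the Gagliardo-Nirenberg inequality gives $\|\nabla_h\chi\|_{L^2}^2\le C\|\chi\|_{L^1}^{2/3}\|v_3\|_{L^2}^{4/3}$. Also $\int\sigma^4q^2\le Q_6^{2/3}$. By H\"older's inequality and \eqref{cubic},
\begin{equation}\label{gradchi}
\int\sigma^4|\nabla\chi|^2\le C(1+D_6)^{2/3}.
\end{equation}

The same bound holds for $\nabla c$. Indeed, let $\chi_S$ be the Dirichlet potential of $S$, so that $0\le\chi_S\le\chi$. Since $H^2\subset L^\infty$, duality gives $\|\chi\|_{L^2}+\|c\|_{L^2}\le C$. We use the identity
\[
\int\sigma^4|\nabla\psi|^2=-\int\sigma^4\psi\Delta\psi+\frac12\int(\sigma^4)''\psi^2 .
\]
Applied to $\chi_S$ and to $\chi$, it gives $\int\sigma^4|\nabla\chi_S|^2\le\int\sigma^4|\nabla\chi|^2+C$, because $S\chi_S\le\rho\chi$. Applied to $c-\chi_S$, whose Laplacian is a constant in $[0,M]$, it gives $\int\sigma^4|\nabla(c-\chi_S)|^2\le C$.

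Since $S+\Delta c$ is a constant in $[0,M]$, Lemma \ref{pot} now yields $\av{D_6}\le C(1+\av{D_6})^{2/3}$. Therefore
\begin{equation}\label{D6}
\Big\langle D_6+Q_6+\int\sigma^4|\nabla c|^2\Big\rangle\le C .
\end{equation}

Now set $h=\sqrt{1+\rho}$, $P=\int\omega h^3$ and $G=\int\omega h^{-3}|\nabla\rho|^2$. Take $f(\rho)=2(h-1)$ in \eqref{renorm} and test with $\omega$. We have $0\le f'S-H\le f\le2h$ and $-H\Delta c\ge-2h^3$, so
\[
\tfrac12G\le2P+\frac d{dt}\int\omega f(\rho)+C\int\sigma^4h\,(|v_3|+1+|\nabla c|).
\]
As $\|h\|_{L^2}^2\le1+M$, the bound \eqref{D6} gives $\av G\le4\av P+C$. On the other hand, \eqref{darcy} and \eqref{gradchi} imply
\[
P=\int\omega(1-v_3)h+\int q\,\partial_z(\omega h)\le C(1+D_6)^{1/2}+Q_6^{1/3}P^{1/6}G^{1/2}.
\]
Hence $\av P\le C+C(1+\av P)^{2/3}$, and $\av P\le C$.
\end{proof}

\section{A compactness lemma}

We next show that the second part of Theorem \ref{main} follows from the first. The passage from a time integral to the size of the singular set follows the familiar pattern of Navier-Stokes theory \cite{L,FGT}.

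\begin{lem}\label{limit}
Suppose that \eqref{mainest} holds for all $\kappa<a$. Then Theorem \ref{main}{\rm(ii)} holds. If in addition the $\rho_\eps$ are uniformly bounded for $t\ge t_1$, then $\Sigma\subset(0,t_1]$.
\end{lem}

\begin{proof}
Put $y_\eps(t)=1/\max(1,\|\rho_\eps(\cdot,t)\|_{L^\infty})$. By \eqref{maxp} and the maximum principle,
\begin{equation}\label{mono}
y_\eps(t)\ge y_\eps(s)-(t-s)\qquad\text{for }t\ge s .
\end{equation}
So $y_\eps(t)+t$ is nondecreasing. By Helly's theorem, a subsequence of $y_\eps$ converges at every $t\ge0$ to a function $y$, and $y(0)>0$. Define the closed set
\[
\Sigma=(0,\infty)\setminus\bigcup_{s\ge0}\,(s,s+y(s)).
\]
The last claim of the lemma is clear from this definition.

By \eqref{mono}, near any positive time outside $\Sigma$ the functions $\rho_\eps$ are uniformly bounded for small $\eps$ in the subsequence. There they solve \eqref{sys} and have uniformly bounded derivatives. A further subsequence therefore converges locally smoothly, off $\Sigma$, to a classical solution $\rho$. In case (R) this solution has the mass of $\rho_0$. By uniqueness, $\rho_\eps$ coincides with the classical solution of \eqref{sys} on any compact part of its lifespan once $\eps$ is small. So $\Sigma$ does not meet that lifespan, and $\rho$ extends the classical solution.

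If $t\in\Sigma$, then $y(s)\le t-s$ for all $s\in[0,t)$. Suppose that $\Sigma\cap[\delta,T]$ contains $n$ points at mutual distance at least $\delta$. They are the right endpoints of $n$ disjoint intervals of length $\delta$ on which $y\le\delta$. Fatou's lemma and \eqref{mainest} give
\[
n\delta^{1-\kappa}\le\int_0^Ty^{-\kappa}\,dt\le C(1+T).
\]
Hence $\Sigma\cap[0,T]$ has upper box dimension at most $1-a$, and in particular has measure zero. So $\rho_\eps\to\rho$ almost everywhere, and the $L^{1+a}$ bound gives convergence in $L^1$.
\end{proof}

\begin{remark}
Let $f$ be smooth and concave, with $f(0)=0$ and $f'=0$ for large arguments. Then the limit satisfies
\begin{equation}\label{super}
\partial_tf(\rho)+\nabla\cdot\big(f(\rho)(u+\nabla c)\big)-\Delta f(\rho)\ge|f''(\rho)||\nabla\rho|^2+\big(f(\rho)-\rho f'(\rho)\big)\Delta c
\end{equation}
in distributions on all of $\Omega\times(0,\infty)$. Indeed, for small $\eps$, \eqref{renorm} is \eqref{super} with equality. The functions $f(s)$ and $f(s)-sf'(s)$ are bounded. The velocities converge almost everywhere and are bounded in $L^2_{loc}$ by \eqref{D6}. Both $\Delta c_\eps$ and $\nabla c_\eps$ converge in $L^1$, since $S_\eps(\rho_\eps)$ does. Fatou's lemma handles the gradient term. Supersolution properties of this kind, combined with control of the mass, underlie Winkler's notion of generalized solution \cite{W}.
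\end{remark}

\section{Proof of the main theorem: absorbing walls}

Proposition \ref{occup} requires a weight $\sigma^b$ with $b<1$. For such weights the right side of \eqref{poteq} is no longer of lower order. We show that for absorbing walls it carries a small factor when $b$ is close to one.

\begin{prop}\label{abs}
In case {\rm(A)}, let $a=\eta_0\min(1,g/M)$ with a sufficiently small universal $\eta_0$, and let $b=1-2a$. Then $\av{D_b+\int\rho^{1+a}}\le C(M,g)$.
\end{prop}

\begin{proof}
Write $D=D_b$, $Q=Q_b$ and $F=(1+\rho)^{a/2}-1$. Note that $F$ vanishes on the walls and $F^2\le\rho^a$. Put
\[
P=\int\rho(1+\rho)^a,\quad G=\int|\nabla F|^2,\quad W=\int\sigma^{-2a}\rho,\quad N=\int\sigma^{-2a}\rho\chi .
\]
In this proof $C$ is universal, and in particular independent of $a$. The symbol $\Err$ stands for any quantity bounded by $C(M,a)(1+\av{D+P})^{5/6}$. We use the Hardy inequalities of Lemma \ref{hardy}, and assume $a\le1/24$.

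\emph{Step 1: the potential energy.} Here $|\omega'|\le\sigma^{-2a}$. Testing $-\Delta c=S$ with $\sigma^{-2a}c$ and using $Sc\le\rho\chi$, we obtain
\[
\int\sigma^{-2a}|\nabla c|^2\le N+2a\int\sigma^{-2a}\frac c\sigma|\partial_zc|\le N+Ca\int\sigma^{-2a}|\nabla c|^2 .
\]
For small $\eta_0$ the left side is thus at most $2N$. Lemma \ref{pot} gives
\begin{equation}\label{A1}
g\av D\le M+\av W+\av N .
\end{equation}

\emph{Step 2: the bound on $P$.} Apply \eqref{concave} with $f(s)=((1+s)^a-1)/a$. Then $|f''(\rho)||\nabla\rho|^2=4(1-a)a^{-2}|\nabla F|^2$ and $\int\rho f(\rho)\le P/a$, so
\begin{equation}\label{A2}
\av G\le\tfrac a3\av P+M .
\end{equation}
In the other direction, $P=\int\rho(1+F)^2\le2M+2\int\rho F^2$, and by \eqref{darcy}
\begin{equation}\label{A3}
\int\rho F^2=2\int qF\,\partial_zF-\int v_3F^2 .
\end{equation}
Let $C_H\ge1$ be a universal constant with $\|F/\sigma\|_{L^2}\le C_HG^{1/2}$. Since $\sigma^{-b}\le\sigma^{-1}$ and $F^6\le1+\rho$,
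\[
\int|v_3|F^2\le D^{1/2}\|F/\sigma\|_{L^2}^{1/2}\|F^3\|_{L^2}^{1/2}\le C(1+M)^{1/4}D^{1/2}G^{1/4}.
\]
By \eqref{A2}, the time integral of this term is $\Err$.

To estimate the first term in \eqref{A3}, let $E=\{\sigma|q|>1/(8C_Ha)\}$. By Hardy's inequality, the complement of $E$ contributes at most $G/(4a)$. On $E$ we use
\[
2|q|F|\partial_zF|\le\frac{|\partial_zF|^2}{4a}+4aq^2\rho^a,\qquad q^2\rho^a\le\rho^{1+a}+|q|^{2+2a}.
\]
Moreover, $a^b\le Ca$, so on $E$
\[
|q|^{2+2a}=|q|^{3-b}\le(8C_Ha\sigma)^b|q|^3\le Ca\,\sigma^b|q|^3 .
\]
Collecting these bounds, we find $\av P\le a^{-1}\av G+8a\av P+Ca^2\av Q+\Err$. By \eqref{A2}, the first two terms on the right are at most $\frac23\av P+\Err$. Hence
\begin{equation}\label{A4}
\av{P+G}\le Ca^2\av Q+\Err .
\end{equation}

\emph{Step 3: the bound on $W$.} Where $\rho\ge\sigma^{-2}$, we have $\sigma^{-2a}\rho\le\rho^{1+a}$. Where $4^{1/a}\le\rho<\sigma^{-2}$, we have $\sigma^{-2a}\rho\le\rho^a/\sigma^2\le4F^2/\sigma^2$. The remaining set contributes at most $C4^{1/a}$ to $W$. So $W\le P+CG+C4^{1/a}$, and
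\begin{equation}\label{A5}
\av W\le Ca^2\av Q+\Err .
\end{equation}

\emph{Step 4: the bound on $N$.} Let $\psi=(\chi-1/a)_+$, which vanishes near the walls. By \eqref{darcy},
\[
N\le\frac Wa+\int\sigma^{-2a}\rho\psi=\frac Wa+\int q\,\partial_z(\sigma^{-2a}\psi)-\int\sigma^{-2a}v_3\psi .
\]
On $\{\psi>0\}$ we have $1<a\chi$, that is, $\sigma^{-2a}\le a\sigma^b\chi/\sigma$. Therefore
\[
N\le\frac Wa+a\int\sigma^b\,\frac\chi\sigma\,|q|\Big(|q|+\frac\chi\sigma\Big)+\int\sigma^b|v_3|\frac\chi\sigma .
\]
Hardy's inequality gives $\int\sigma^b(\chi/\sigma)^3\le CQ$. Thus $N\le W/a+CaQ+CD^{1/2}Q^{1/3}$, and \eqref{A5} and \eqref{cubic} imply
\begin{equation}\label{A6}
\av N\le Ca\av Q+\Err .
\end{equation}

\emph{Step 5: conclusion.} From \eqref{A1}, \eqref{A5}, \eqref{A6} and \eqref{cubic} we get
\[
g\av D\le CaM\av D+\Err .
\]
Since $aM\le\eta_0g$, the first term on the right can be absorbed if $\eta_0$ is small. Using \eqref{A4} and \eqref{cubic} once more, we arrive at $\av{D+P}\le C(M,g)(1+\av{D+P})^{5/6}$. This proves the proposition.
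\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(A)}]
Part (i) follows from Propositions \ref{abs} and \ref{occup}, and part (ii) from Lemma \ref{limit}.

For (iii), we show that the mass $m(t)=\int\rho$ decreases at a definite rate until it is small. Constants may now depend on $M$ and $g$. By (i), there is $\Lambda$ such that $\|\rho\|_{L^\infty}\le\Lambda$ on at least half of every unit time interval. For $\lambda\in(0,1)$ let $F_\lambda=\log(1+\rho/\lambda)$. Inequality \eqref{concave} with $f(\rho)=\lambda F_\lambda$ gives
\[
\frac{m(t_0)-m(t_0+1)}\lambda\ge\Big\langle\int|\nabla F_\lambda|^2\Big\rangle-\Big\langle\int\rho F_\lambda\Big\rangle-\int F_\lambda(\cdot,t_0+1).
\]
As $F_\lambda\le|\log\lambda|+\log(1+\rho)$, part (i) bounds the two subtracted terms by $C(1+|\log\lambda|)$.

Fix $\mu>0$ and suppose that $m(t_0+1)\ge\mu$. At times in $I$ when $\rho\le\Lambda$, the set $\{\rho\ge\mu/2\}$ has measure at least $\mu/(2\Lambda)$. Since $F_\lambda$ vanishes on the walls, the Poincar\'e inequality yields
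\[
\Big\langle\int|\nabla F_\lambda|^2\Big\rangle\ge\Big\langle\int F_\lambda^2\Big\rangle\ge\frac\mu{4\Lambda}\log^2\Big(1+\frac\mu{2\lambda}\Big).
\]
For a sufficiently small $\lambda=\lambda(M,g,\mu)$ it follows that $m(t_0)-m(t_0+1)\ge\lambda$. So $m<\mu$ from the time $M/\lambda+3$ on. Within one more unit of time there is a moment at which $\|\rho\|_{L^2}^2\le\Lambda\mu$.

By \eqref{Lp} and the Sobolev inequality,
\[
\frac d{dt}\|\rho\|_{L^2}^2\le-\big(2-C_1\|\rho\|_{L^2}\big)\|\nabla\rho\|_{L^2}^2
\]
with a universal $C_1$. Choose $\mu$ with $C_1^2\Lambda\mu<1$. From that moment on, $\|\rho\|_{L^2}$ decays exponentially, uniformly in $\eps$. Lemmas \ref{smooth} and \ref{limit} complete the proof.
\end{proof}

\section{Reflecting walls}

For reflecting walls Hardy's inequality does not apply to the density. We use the unweighted potential energy and estimate the boundary terms directly.

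\begin{prop}\label{refl}
In case {\rm(R)}, suppose that $M\le\eta_0g$ with a sufficiently small universal $\eta_0$. Then $\av{D_0+\int\rho^{3/2}}\le C(M,g)$. If also $g\ge1$, then $\av{D_0}\le C(M)/g$.
\end{prop}

\begin{proof}
Write $D=D_0$, $Q=Q_0$ and $h=\sqrt{1+\rho}$. Put
\[
P=\int h^3,\quad G=\int h^{-3}|\nabla\rho|^2,\quad B=\int_{\partial\Omega}h^2,\quad K=\int_{\partial\Omega}q^2 .
\]
In this proof $C$ is universal, and $\Err$ is any quantity bounded by $C(M)(1+\av D)^{5/6}$.

\emph{Step 1: the potential energy.} Clearly $-\int\partial_z\rho\le B$. The horizontal mean of $\partial_zc$ is at most $M$ in absolute value, and $S=-\Delta c+\int S$. Integration by parts gives
\[
\int S\,\partial_zc\le\frac12\int_{\{z=1\}}|\nabla_hc|^2-\frac12\int_{\{z=0\}}|\nabla_hc|^2+M^2 .
\]
For $k\ne0$, the horizontal Fourier coefficients of $c$ satisfy
\[
|k|\hat c(k,1)=\int_0^1\frac{\cosh(|k|z)}{\sinh|k|}\hat S(k,z)\,dz=\int_0^1\frac{\sinh(|k|z)+e^{-|k|z}}{\sinh|k|}\hat S(k,z)\,dz .
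\]
The exponential contributes at most $M/\sinh|k|$. The rest is a Fourier coefficient of $\int_0^1\Pi_z*S(\cdot,z)\,dz$. By \eqref{qformula}, this function lies between $0$ and $-q(\cdot,1)$. Parseval's identity gives $\int S\,\partial_zc\le K+CM^2$, and Lemma \ref{pot} yields
\begin{equation}\label{R1}
g\av D\le\av{B+K}+\Err .
\end{equation}

\emph{Step 2: the boundary terms.} Inequality \eqref{concave} with $f(\rho)=2(h-1)$ gives $\av G\le C\av P$, since the conserved mass is at most $P$. Apply the identity $\int_{\partial\Omega}\phi=2\int\phi+\int(2z-1)\partial_z\phi$ to $h^2$ and to $q^2$. Using $|\partial_zq|\le\rho+|v_3|$, we get
\[
B\le2P+(PG)^{1/2},\qquad K\le2Q^{2/3}+2Q^{1/3}\big(P^{2/3}+D^{1/2}\big).
\]
Hence, by \eqref{cubic},
\begin{equation}\label{R2}
\av{B}\le C\av P,\qquad\av K\le2\av Q^{1/3}\av P^{2/3}+\Err .
\end{equation}

\emph{Step 3: the bound on $P$.} By \eqref{darcy}, $P=\int(1-v_3)h-\int h\,\partial_zq$. Integrating by parts, we find
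\[
P\le(1+M)^{1/2}(1+D^{1/2})+Q^{1/3}P^{1/6}G^{1/2}+(KB)^{1/2}.
\]
So $\av P\le C\av Q^{1/3}\av P^{2/3}+C\av K^{1/2}\av P^{1/2}+\Err$. Young's inequality and \eqref{R2} now give
\begin{equation}\label{R3}
\av{P+B+K}\le C\av Q+\Err\le CM\av D+\Err .
\end{equation}

Insert \eqref{R3} in \eqref{R1}. For small $\eta_0$ the term $CM\av D$ can be absorbed, which leaves $g\av D\le C(M)(1+\av D)^{5/6}$. Both bounds on $\av D$ follow, and \eqref{R3} bounds $\av P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(R)}]
Parts (i) and (ii) follow from Propositions \ref{refl} and \ref{occup} and Lemma \ref{limit}.

For (iii), we may assume $\tau\le1$ and $g\ge1$. Let $Z=\|\rho\|_{L^2}$. By Proposition \ref{decay}, there is $Z_0(M)\ge1$ such that $Z'\le0$ when $Z\ge Z_0$ and $D_0\le1$. By \eqref{growth}, $Z'\le CZ^5$ whenever $Z\ge1$. So $Y=\max(Z,Z_0)^{-4}$ satisfies $Y'\ge-CD_0$ almost everywhere.

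Let $t\ge\tau/2$. Since $\av{D_0}\le C(M)$, Proposition \ref{occup} provides $s\in(t-\tau/2,t)$ with $Y(s)\ge Y_1$, where $Y_1>0$ depends only on $M$ and $\tau$. Then
\[
Y(t)\ge Y_1-C(M)/g\ge Y_1/2
\]
if $g\ge g_0(M,\tau)$. Thus $Z\le\lambda$ for all $t\ge\tau/2$, with $\lambda$ independent of $\eps$. We may enlarge $\lambda$ so that $\lambda^{-4}\le\tau/2$. Lemma \ref{smooth} then bounds $\rho$ uniformly for $t\ge\tau$, and Lemma \ref{limit} gives $\Sigma\subset(0,\tau]$.
\end{proof}

\section{Discussion and generalization}

The main open question is whether $\Sigma$ is empty. Before a blow up time $T$, \eqref{maxp} forces $\|\rho(\cdot,t)\|_{L^\infty}\ge1/(T-t)$. So \eqref{mainest} with $\kappa=1$ would give global regularity, while our argument reaches at best $\kappa<1/2$. Informally, a clump of density $\lambda$ and diameter $\lambda^{-1/2}$ needs a time $1/\lambda$ to double its density, and during that time it spends potential energy of order $g\lambda^{-1/2}$. These costs are summable over dyadic $\lambda$. A proof of regularity would need more information than the total potential energy provides.

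We also do not know whether the condition $M\le\eta_0|g|$ is necessary for reflecting walls. Theorem \ref{interior} shows that for larger masses, any lasting concentration must lie on the walls.

Finally, we used the flat geometry through \eqref{darcy}, \eqref{qformula} and Lemma \ref{pot}. Containers with curved walls, which are treated in two dimensions in \cite{KSa}, would require a different treatment of the boundary.

\section{Appendix I: Passive flows}

Here we show that Theorem \ref{interior} depends on the flow being active. The proof is a localized second moment argument, as in \cite[Section 8]{KX}.

\begin{prop}
Replace Darcy's law in the saturated system by any fixed smooth incompressible field $u$ on $\overline\Omega\times[0,1]$ that is tangent to the walls; $u=0$ is allowed. Then, for every $M>0$ and either type of walls, the integrals $\int_0^1\!\int\sigma^6\rho_\eps^{3/2}$ are not bounded uniformly over $\eps$ and over initial data of mass $M$.
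\end{prop}

\begin{proof}
Suppose that they are. Constants may depend on this bound, on $M$ and on $u$. Let $B_s$ be the ball of radius $s$ about a point $x_0$ at height $1/2$. Take a smooth $\phi$ with values in $[0,1]$ that equals $|x-x_0|^2$ on $B_{1/8}$, is at least $1/64$ elsewhere, and equals one outside $B_{1/5}$. Set $V=M-\int(1-\phi)\rho$. Then
\begin{equation}\label{cheb}
M-\int_{B_s}\rho\le V/s^2\qquad\text{for }s\le1/8,
\end{equation}
and $V'\le C+\int S\nabla\phi\cdot\nabla c$.

In $B_{1/4}$, the function $c$ differs from the Newtonian potential of $S\mathbf 1_{B_{1/4}}$ by a function with bounded constant Laplacian and bounded $L^2$ norm. The gradient of the difference is therefore bounded on $B_{1/5}$. Symmetrizing, we get
\[
V'\le C-\frac1{8\pi}\iint_{B_{1/4}\times B_{1/4}}S(x)S(y)\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy .
\]
The fraction equals $2/|x-y|$ when both points lie in $B_{1/8}$, and is always at most $C/|x-y|$ in absolute value. If the points are not both in $B_{1/8}$, then either $|x-y|\ge1/16$ or both lie outside $B_{1/16}$. In the last case we use the Hardy-Littlewood-Sobolev inequality, the bound $\|f\|_{L^{6/5}}^2\le\|f\|_{L^1}\|f\|_{L^{3/2}}$, and \eqref{cheb}. The result is
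\[
V'+\frac J{4\pi}\le C+CV\|\rho\|_{L^{3/2}(B_{1/4})},\qquad J=\iint_{B_{1/8}\times B_{1/8}}\frac{S(x)S(y)}{|x-y|}\,dx\,dy .
\]

Let $\rho_0$ be supported in $B_r$, with $r$ small. By our assumption and Gronwall's lemma, $V\le Cr^2$ on $[0,r^2]$ and $\int_0^{r^2}J\,dt\le Cr^2$. By \eqref{cheb}, there is $L$ independent of $r$ and $\eps$ such that $\int_{B_{Lr}}\rho\ge M/2$ on $[0,r^2]$. Since $\rho-S\le\eps^{1/2}\rho^{3/2}$, for small $\eps$ we have $\int_{B_{Lr}}S\ge M/4$ on at least half of this interval. Hence $\int_0^{r^2}J\,dt\ge M^2r/(64L)$. For small $r$ this is a contradiction.
\end{proof}

\section{Appendix II: Some inequalities}

\begin{lem}\label{hardy}
Let $\phi\in C^1(\overline\Omega)$ vanish on $\partial\Omega$. If $r=2$ and $-1/2\le\beta\le0$, or $r=3$ and $0\le\beta\le1$, then
\[
\int\sigma^\beta|\phi/\sigma|^r\le C\int\sigma^\beta|\partial_z\phi|^r
\]
with a universal constant.
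\end{lem}

\begin{proof}
For $\beta<r-1$, the classical Hardy inequality states that
\[
\int_0^{1/2}z^{\beta-r}|\phi|^r\,dz\le\Big(\frac r{r-1-\beta}\Big)^r\int_0^{1/2}z^\beta|\partial_z\phi|^r\,dz .
\]
On this interval $z/2\le\sigma\le z$. Argue in the same way on $[1/2,1]$ and integrate in $x_h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
We follow the iteration of Moser and Alikakos \cite{Al}. Constants depend only on $p$. Let $\theta=3/(2p)$, so that $\gamma=1/(1-\theta)$. For $r\ge p$ and $w=\rho^{r/2}$, the H\"older and Gagliardo-Nirenberg inequalities give
\[
\int\rho^{r+1}\le Z\|w\|_{L^{2p/(p-1)}}^2\le CZ\|w\|_{L^2}^{2(1-\theta)}\|w\|_{H^1}^{2\theta}.
\]
By \eqref{Lp} with exponent $r$ and Young's inequality,
\begin{equation}\label{moser}
\frac d{dt}\|w\|_{L^2}^2+\|w\|_{H^1}^2\le Cr^\gamma(1+Z^\gamma)\|w\|_{L^2}^2 .
\end{equation}
The case $r=p$ is \eqref{growth}. It shows that $Z\le2\lambda$ on $[s,s+\tau]$, where $\tau=\tau_p\lambda^{-\gamma}$ and $\tau_p$ is small.

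Let $r_j=2^jp$ and $t_j=s+(1-2^{-j})\tau$, and let $U_j$ be the supremum of $\|\rho\|_{L^{r_j}}$ over $[t_j,s+\tau]$. Take $r=r_{j+1}$ in \eqref{moser} and use the Nash inequality $\|w\|_{L^2}^{10/3}\le C\|w\|_{H^1}^2\|w\|_{L^1}^{4/3}$. On $[t_j,s+\tau]$, the quantity $Y=\int\rho^{r_{j+1}}$ satisfies
\[
Y'\le-C^{-1}U_j^{-4r_j/3}Y^{5/3}+C2^{j\gamma}\tau^{-1}Y .
\]
Since $t_{j+1}-t_j=2^{-j-1}\tau$, comparison gives $Y\le(C2^{j\gamma}/\tau)^{3/2}U_j^{2r_j}$ on $[t_{j+1},s+\tau]$. In other words,
\[
U_{j+1}\le(C2^{j\gamma}/\tau)^{3/(4r_j)}U_j .
\]
The exponents $3/(4r_j)$ add up to $\theta$. Therefore $\|\rho(\cdot,s+\tau)\|_{L^\infty}\le C\tau^{-\theta}\lambda\le C\lambda^{1+\gamma\theta}=C\lambda^\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. D. Alikakos, \emph{$L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations 4 (1979), 827--868.

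\bibitem{BH} J. Bedrossian and S. He, \emph{Suppression of blow-up in Patlak-Keller-Segel via shear flows}, SIAM J. Math. Anal. 49 (2017), 4722--4766.

\bibitem{CGMN} C. Collot, T.-E. Ghoul, N. Masmoudi and V. T. Nguyen, \emph{Collapsing-ring blowup solutions for the Keller-Segel system in three dimensions and higher}, arXiv:2112.15518.

\bibitem{CKRZ} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, \emph{Diffusion and mixing in fluid flow}, Ann. of Math. 168 (2008), 643--674.

\bibitem{CWWW} S. Cui, L. Wang, W. Wang and J. Wei, \emph{On the sharp critical mass threshold for the 3D Patlak-Keller-Segel-Navier-Stokes system via Couette flow}, arXiv:2506.10578.

\bibitem{DS} J. Dolbeault and C. Schmeiser, \emph{The two-dimensional Keller-Segel model after blow-up}, Discrete Contin. Dyn. Syst. 25 (2009), 109--121.

\bibitem{F} G. Fl\"uchter, \emph{Formation and behavior of Dirac singularities in the parabolic-elliptic Keller-Segel system in dimensions $n\ge3$}, arXiv:2605.00110.

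\bibitem{FGT} C. Foias, C. Guillop\'e and R. Temam, \emph{New a priori estimates for Navier-Stokes equations in dimension 3}, Comm. Partial Differential Equations 6 (1981), 329--359.

\bibitem{G} Z. Gruji\'c, \emph{A geometric measure-type regularity criterion for solutions to the 3D Navier-Stokes equations}, Nonlinearity 26 (2013), 289--296.

\bibitem{HT} S. He and E. Tadmor, \emph{Suppressing chemotactic blow-up through a fast splitting scenario on the plane}, Arch. Ration. Mech. Anal. 232 (2019), 951--986.

\bibitem{HMV} M. A. Herrero, E. Medina and J. J. L. Vel\'azquez, \emph{Finite-time aggregation into a single point in a reaction-diffusion system}, Nonlinearity 10 (1997), 1739--1754.

\bibitem{H} Z. Hu, \emph{Suppression of chemotactic singularity via viscous flow with large buoyancy}, arXiv:2311.10003.

\bibitem{HK} Z. Hu and A. Kiselev, \emph{Suppression of chemotactic blowup by strong buoyancy in Stokes-Boussinesq flow with cold boundary}, arXiv:2309.04349.

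\bibitem{HKY} Z. Hu, A. Kiselev and Y. Yao, \emph{Suppression of chemotactic singularity by buoyancy}, arXiv:2305.01036.

\bibitem{IXZ} G. Iyer, X. Xu and A. Zlato\v s, \emph{Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs}, Trans. Amer. Math. Soc. 374 (2021), 6039--6058.

\bibitem{JL} W. J\"ager and S. Luckhaus, \emph{On explosions of solutions to a system of partial differential equations modelling chemotaxis}, Trans. Amer. Math. Soc. 329 (1992), 819--824.

\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{KSa} A. Kiselev and N. A. Sarsam, \emph{A Nash stratification inequality and global regularity for a chemotaxis-fluid system on general 2D domains}, arXiv:2603.11508.

\bibitem{KX} A. Kiselev and X. Xu, \emph{Suppression of chemotactic explosion by mixing}, Arch. Ration. Mech. Anal. 222 (2016), 1077--1112.

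\bibitem{KY} A. Kiselev and Y. Yao, \emph{Small scale formations in the incompressible porous media equation}, Arch. Ration. Mech. Anal. 247 (2023), Paper No. 1.

\bibitem{L} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{LZ} Z. Li and T. Zhou, \emph{Finite-time blowup for Keller-Segel-Navier-Stokes system in three dimensions}, arXiv:2404.17228.

\bibitem{LSV} S. Luckhaus, Y. Sugiyama and J. J. L. Vel\'azquez, \emph{Measure valued solutions of the 2D Keller-Segel system}, Arch. Ration. Mech. Anal. 206 (2012), 31--80.

\bibitem{P} C. S. Patlak, \emph{Random walk with persistence and external bias}, Bull. Math. Biophys. 15 (1953), 311--338.

\bibitem{V} J. J. L. Vel\'azquez, \emph{Point dynamics in a singular limit of the Keller-Segel model 1: motion of the concentration regions}, SIAM J. Appl. Math. 64 (2004), 1198--1223.

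\bibitem{W} M. Winkler, \emph{Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities}, SIAM J. Math. Anal. 47 (2015), 3092--3115.

\end{thebibliography}

\end{document}
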